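\documentclass{article}

\usepackage{hyperref}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\DeclareMathOperator\ad{ad}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\Cent{C}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Lie{Lie}

\newcommand{\g}{\mathfrak g}
\newcommand{\tPhi}{\widetilde\Phi}

\title{
	The Diophantine problem in isotropic reductive groups \\
	via the adjoint representation
}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
	Let \( G \) be an isotropic reductive group scheme of relative rank at least \( 2 \) over a commutative ring \( K \). A theorem of E.~Voronetsky says that \( K \) is e-interpretable in every group between the elementary subgroup and \( G(K) \), so the Diophantine problems in \( K \) and \( G(K) \) are equivalent. We give a short proof of this theorem in its full generality. It consists of linear algebra in the \( 5 \)-grading of the Lie algebra defined by a long root.
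\end{abstract}

\section{Introduction}

Let \( M \) be a group or a ring. A subset of \( M^n \) is \textit{Diophantine} if it is a coordinate projection of the solution set of a finite system of equations with parameters from \( M \). For instance, in a group the centralizer of a finite set is Diophantine, and so are finite products and intersections of Diophantine subsets. An \textit{e-interpretation} of a structure \( M' \) in \( M \) is a map from a Diophantine subset of \( M^n \) onto \( M' \) under which the equality and the graphs of all operations have Diophantine preimages. E-interpretations can be composed. If \( M \) is enumerated, its \textit{Diophantine problem} is the problem of deciding whether a given finite system of equations with parameters has a solution.

Elena Bunina, Alexei Miasnikov, and Eugene Plotkin \cite{bmp} proved that a commutative ring \( K \) is e-interpretable in each Chevalley group over \( K \) of rank at least \( 2 \). As in the work of Dan Segal and Katrin Tent \cite{segal-tent} on first order interpretability, the root subgroups are recovered from double centralizers. Egor Voronetsky \cite[theorems 5 and 6]{vor-dioph} extended the result to isotropic reductive group schemes \( G \) of relative rank at least \( 2 \). Namely, \( K \) is e-interpretable in every group \( H \) with \( \mathrm E_G(K) \leq H \leq G(K) \), and the Diophantine problems in \( K \) and \( G(K) \) are equivalent. His description of root subgroups was later applied to abstract isomorphisms by Pavel Gvozdevsky \cite{gvozdevsky}.

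The proof in \cite{vor-dioph}, the only one known to us, first computes normalizers and double centralizers of root subgroups. This takes Gauss decomposition over local rings, intersections of parabolic subgroups, Weyl elements, \( 2 \)-step nilpotent modules, and calculations for individual Tits indices, partly with root diagrams. The ring \( K \) is then found as a ring of operators compatible with Lie brackets, by five separate calculations with matrices and octonions.

We prove the same result, theorems \ref{e-interpret} and \ref{dioph-prbl} below, without any of these tools. The two-stage plan is that of \cite{bmp, vor-dioph}, but each stage is done differently.
\begin{itemize}

	\item
	Only long root subgroups have to be computed as centralizers (theorem \ref{centralizer}, which is the long root case of \cite[theorem 2]{vor-dioph} for adjoint groups). A long root defines a filtration of the Lie algebra, and this filtration can be reconstructed from the action of finitely many root elements. Their centralizer therefore preserves it, and it remains to compare leading terms.

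	\item
	One Lie bracket between two root subspaces already determines \( K \). Its operators are shown to be scalar by a single argument with root lengths, valid for all indices (lemma \ref{scalars}).

\end{itemize}
The idea of interpreting the ring of scalars of a bilinear map by its values on generators is due to Myasnikov \cite{myasnikov}; see \cite{gmo} for the version with equations. The commutator trick that produces a short root subgroup from long ones is also taken from \cite{bmp, vor-dioph}.

There are no restrictions on \( K \), in particular \( 2 \) and \( 3 \) need not be invertible. The table of Tits indices is consulted once, at the end of the proof of lemma \ref{nondeg}. We do not use the assumption of \cite{vor-dioph} that Weyl elements exist locally (it was shown to be automatic in \cite{vor-weyl}). The other results of \cite{vor-dioph}, on normalizers and on the remaining root subgroups, are not needed here and are not reproved.

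\section{Isotropic reductive groups}

Throughout, \( K \) is a non-zero commutative ring with \( 1 \). A root is \textit{long} if it has maximal length in its root system and \textit{ultrashort} if its double is a root. We write \( \langle b, a^\vee \rangle = 2 (a \cdot b) / (a \cdot a) \) for roots and \( [g, h] = g h g^{-1} h^{-1} \) for group elements. Basic properties of root strings and of the highest root \cite[VI, \S 1]{bourbaki} are used freely.

Fix an irreducible Tits index \( (\tPhi, \Gamma, J) \) from \cite[table II]{tits}. Here \( \tPhi \) is a reduced irreducible root system with a base, \( \Gamma \) is a group of diagram automorphisms, and \( J \) is the \( \Gamma \)-stable set of distinguished basic roots. Let \( \Omega \) be the finite group generated by \( \Gamma \) and the reflections in the basic roots outside \( J \). The relative roots lie in the space of coinvariants of \( \Omega \). We identify it with the space of invariants, so that the canonical map to it becomes the orthogonal projection \( u(x) = |\Omega|^{-1} \sum_{\omega \in \Omega} \omega x \). The set \( \Phi = u(\tPhi) \setminus \{ 0 \} \) is an irreducible, possibly non-reduced, root system for the induced inner product \cite[\S\S 5, 6]{borel-tits}. \textit{We always assume that its rank is at least \( 2 \).}

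Absolute roots (elements of \( \tPhi \)) are denoted by Latin letters and relative roots (elements of \( \Phi \)) by Greek ones. For \( a \in \tPhi \) and \( \omega \in \Omega \) the root \( \omega a \) has the same length and the same image under \( u \) as \( a \), and
\begin{equation}
	\label{mean}
	u(a) \cdot u(b)
	=
	\frac 1 {|\Omega|} \sum_{\omega \in \Omega} \omega a \cdot b.
\end{equation}
All that we need from the table is the following.
\begin{itemize}

	\item[(T)]
	If \( \Phi \) is non-reduced and \( \tPhi \) has two root lengths, then \( \tPhi = \{ \pm \varepsilon_i \pm \varepsilon_j, \pm 2 \varepsilon_i \} \) is of type \( \mathsf C_n \), and the non-zero vectors among \( u(\pm \varepsilon_i) \) are exactly the ultrashort roots of \( \Phi \).

\end{itemize}

Take a semisimple Chevalley--Demazure group scheme of type \( \tPhi \), with any weight lattice. Let \( L \) be its subgroup sheaf generated by the maximal torus and the root subgroups with \( u(a) = 0 \). For \( \alpha \in \Phi \) let \( U_\alpha \) be generated by the root subgroups with \( u(a) \in \{ \alpha, 2 \alpha \} \). As in \cite{vor-dioph}, an \textit{isotropic reductive group scheme} over \( K \) is an fppf form \( (G, L, (U_\alpha)_{\alpha \in \Phi}) \) of these data, and it \textit{splits} if the form is trivial. Its \textit{elementary subgroup} \( \mathrm E_G(K) \) is generated by all \( U_\alpha(K) \). The quotient of \( G \) by its center is again isotropic, and the quotient map is an isomorphism on every \( U_\alpha \).

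\textit{Until section \ref{main} the group scheme \( G \) is adjoint.} Let \( \g \) be its Lie algebra. We write \( g v \) for \( \Ad(g) v \) and regard elements of \( G(K) \) as operators on \( \g \). If \( G \) splits, then \( \g = \mathfrak t \oplus \bigoplus_a K e_a \) with \( \mathfrak t = \Hom(\mathbb Z \tPhi, K) \) and
\[
	[h, e_a] = h(a)\, e_a,
	\qquad
	[e_a, e_{-a}] = \pm \langle {-}, a^\vee \rangle,
	\qquad
	[e_a, e_b] = N_{a, b}\, e_{a + b}
\]
for \( h \in \mathfrak t \) and \( a + b \in \tPhi \). Here \( |N_{a, b}| = p + 1 \), where \( p \) is the largest integer such that \( b - p a \) is a root. The other brackets of root vectors vanish.

In the split case \( u \) embeds the split torus \( S \) with character group \( \mathbb Z \Phi \) into the center of \( L \). An element of this center is determined by its action on the modules \( \Lie(U_\alpha) / \Lie(U_{2 \alpha}) \), where \( U_{2 \alpha} = 1 \) if \( 2 \alpha \notin \Phi \), and \( s \in S \) acts on them by the scalars \( \alpha(s) \). Thus all automorphisms of \( (G, L, (U_\alpha)_\alpha) \) fix \( S \) pointwise, and \( S \) descends to every form (cf.\ \cite[theorem 1]{vor-weyl}). We obtain the weight decomposition \( \g = \g_0 \oplus \bigoplus_{\alpha \in \Phi} \g_\alpha \). Each \( \g_\alpha \) is a projective module of constant finite positive rank, and we fix a finite generating set \( X_\alpha \) of it.

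The following three facts are standard. For the root elements, their products, and their commutators see \cite[theorem 2, lemmas 6 and 9]{petrov-stavrova} and \cite[\S 2]{stavrova}.
\begin{itemize}

	\item[(G1)]
	There are scheme morphisms \( t_\alpha \colon \g_\alpha \to U_\alpha \) with \( t_\alpha(0) = 1 \) such that \( t_\alpha(x) \) acts on \( \g \) as \( 1 + \ad x \) plus operators of weights \( 2 \alpha, 3 \alpha, \ldots \). If \( 2 \alpha \notin \Phi \), then \( t_\alpha \) is a group isomorphism. Root subgroups of roots that are not positive multiples of each other intersect trivially.

	\item[(G2)]
	If \( \alpha \) is long and \( \beta \) is not a negative multiple of \( \alpha \), then
	\[
		[t_\alpha(x), t_\beta(y)]
		\in
		t_{\alpha + \beta}([x, y])
		\prod_{i, j \geq 1,\ i + j \geq 3} U_{i \alpha + j \beta}(K),
	\]
	where factors not indexed by roots are omitted.

	\item[(G3)]
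	Let \( \deg \colon \mathbb Z \Phi \to \mathbb Z \) be a homomorphism and \( F^i \leq \g \) be the sum of the weight subspaces of degrees \( \geq i \). If \( g \in G(K) \) satisfies \( (g - 1) F^i \subseteq F^{i + 1} \) for all \( i \), then \( g \in \prod_{\deg \alpha > 0} t_\alpha(\g_\alpha) \).

\end{itemize}
To see (G3), regard \( \deg \) as a cocharacter \( \lambda \) of \( S \). The hypothesis means that \( \lim_{s \to 0} \lambda(s) g \lambda(s)^{-1} = 1 \) in \( \mathrm{GL}(\g) \). The same holds in \( G \), because the adjoint representation of an adjoint group is a closed embedding \cite[propositions 3.3.8 and 5.3.5]{conrad}. So \( g \) lies in the unipotent radical \( U_G(\lambda) \) of the parabolic subgroup defined by \( \lambda \) \cite[\S\S 4.1, 5.2]{conrad}, and this radical is the stated product.

\section{Technical lemmas}

Fix a long root \( \theta \in \Phi \) and let \( \deg x = \langle x, \theta^\vee \rangle \), so \( \deg a = \deg u(a) \). Relative roots have degrees in \( \{ 0, \pm 1, \pm 2 \} \), and only \( \pm \theta \) have degrees \( \pm 2 \). The degrees \( \pm 1 \) do occur, since \( \Phi \) is irreducible of rank at least \( 2 \). We get a grading and a filtration
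\[
	\g = \g^{-2} \oplus \g^{-1} \oplus \g^0 \oplus \g^1 \oplus \g^2,
	\qquad
	\g^{\pm 2} = \g_{\pm \theta},
	\qquad
	F^i = \bigoplus_{j \geq i} \g^j.
\]
Of course, everything proved for \( \theta \) also applies to \( -\theta \).

\begin{lemma}
	\label{roots}
	Let \( \beta \in \Phi \) be a root of degree \( -1 \).
	\begin{enumerate}

		\item
		Join two absolute roots of degree \( 2 \) by an edge if their inner product is positive. The resulting graph is connected and contains a long root.

		\item
		For each \( a \in u^{-1}(\theta) \) there is \( b \in u^{-1}(\beta) \) such that \( a + b \) is a root. For each \( b \in u^{-1}(\beta) \) there is a long \( a \in u^{-1}(\theta) \) such that \( a + b \) is a root.

		\item
		In any such pair, whatever the length of \( a \), we have \( N_{a, b} = \pm 1 \) and \( \langle b, a^\vee \rangle = -1 \).

		\item
		Each absolute root of degree \( 1 \) is the sum of a long root of degree \( 2 \) and a root of degree \( -1 \). Consequently \( [\g_\theta, \g_\beta] = \g_{\theta + \beta} \) and \( [\g^2, \g^{-1}] = \g^1 \).

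	\end{enumerate}
\end{lemma}
\begin{proof}
	(1) Choose a base of \( \tPhi \) consisting of roots of non-negative degrees. Starting from a root of degree \( 2 \) and adding basic roots one at a time, we reach the highest root, which is long. All roots on the way have degree \( 2 \). The difference of two consecutive ones is a root and their sum is not, so their inner product is positive.

	(2) Take any \( a \in u^{-1}(\theta) \) and \( b \in u^{-1}(\beta) \). By \eqref{mean} we have \( \omega a \cdot b < 0 \) for some \( \omega \in \Omega \), so \( a + \omega^{-1} b \) and \( \omega a + b \) are roots. For the second claim start with a long \( a \).

	(3) The vectors \( b - a \) and \( b + 2 a \) have degrees \( -3 \) and \( 3 \), so the \( a \)-string through \( b \) is \( b, b + a \).

	(4) If \( \deg c = 1 \), then by (2) there is a long \( a \) of degree \( 2 \) such that \( a - c \) is a root, and \( c = a + (c - a) \). The equalities of modules may be checked after a faithfully flat extension splitting \( G \), where they now follow from (3).
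\end{proof}

\begin{lemma}
	\label{nondeg}
	An element \( v \in \g^i \) vanishes in each of the following cases:
	\begin{enumerate}

		\item
		\( i < 0 \) and \( [\g^2, v] = 0 \);

		\item
		\( i = 0 \) and \( [F^1, v] = 0 \);

		\item
		\( i = 1 \), \( [\g^1, v] = 0 \), and \( v \) is fixed by \( t_\gamma(X_\gamma) \) for all \( \gamma \in \Phi \) of degree \( 0 \).

	\end{enumerate}
\end{lemma}
\begin{proof}
	After a faithfully flat extension we may assume that \( G \) splits. The kernel of each operator \( \ad e_c \) is graded by \( \mathbb Z \tPhi \). So in (1) and (2) it is enough to consider multiples of root vectors and elements of \( \mathfrak t \).

	(1) If \( v = r e_b \) with \( \deg b = -1 \), then lemma \ref{roots} gives \( a \) of degree \( 2 \) with \( [e_a, v] = \pm r e_{a + b} \). If \( v = r e_{-a} \) with \( \deg a = 2 \), then \( [e_a, v] = \pm r \langle {-}, a^\vee \rangle \), and lemma \ref{roots} gives \( b \) with \( \langle b, a^\vee \rangle = -1 \). In both cases \( r = 0 \).

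	(2) The span of the absolute roots of non-zero degree is stable under all reflections, so it is the whole space. Hence every absolute root \( d \) of degree \( 0 \) is non-orthogonal to some root \( c \) of positive degree. Replacing \( c \) by the first root of its \( d \)-string, we get that \( c + d \) is a root and \( N_{d, c} = \pm 1 \). This settles the case \( v = r e_d \). If \( v \in \mathfrak t \), then \( v \) vanishes on all roots of non-zero degree, and also on each \( d = (c + d) - c \).

	(3) Suppose that \( v \neq 0 \), and let \( \alpha \) be a relative root of maximal length such that the component \( v_\alpha \) is non-zero. Call a relative root \( \gamma \) \textit{good} if \( \deg \gamma = 0 \) and \( \gamma \cdot \alpha \leq 0 \). For a good \( \gamma \) all the vectors \( \alpha - n \gamma \) with \( n \geq 1 \) are longer than \( \alpha \). So by (G1) the component of weight \( \alpha + \gamma \) of \( t_\gamma(x) v - v \) is \( [x, v_\alpha] \), and we conclude that \( [\g_\gamma, v_\alpha] = 0 \).

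	Choose \( c \in u^{-1}(\alpha) \) such that the coefficient \( r \) of \( e_c \) in \( v \) is non-zero. Then \( r N_{c, c'} = 0 \) whenever \( c + c' \) is a root and either \( \deg c' = 1 \) or \( u(c') \) is good. By lemma \ref{roots}(4) there is \( a \) of degree \( 2 \) such that \( a - c \) is a root. Since \( a + c \) is not a root, the \( c \)-string through \( a \) is \( a - m c, \ldots, a - c, a \), where \( m = \langle a, c^\vee \rangle \geq 1 \). Taking \( c' = a - c \) we get \( m r = 0 \). Hence \( m \geq 2 \), so \( c \) is shorter than \( a \). The root \( c' = a - 2 c \) has \( N_{c, c'} = \pm (m - 1) \), and its image \( \gamma = \theta - 2 \alpha \) satisfies
	\[
		\gamma \cdot \theta = 0,
		\qquad
		2\, \gamma \cdot \alpha = -\gamma \cdot \gamma \leq 0.
	\]
	If \( \gamma \neq 0 \), then it is good, so \( (m - 1) r = 0 \) and \( r = 0 \), a contradiction.

	If \( \gamma = 0 \), then \( \alpha \) is ultrashort and (T) applies. Thus \( c = \varepsilon + \varepsilon' \) for some \( \varepsilon, \varepsilon' \in \{ \pm \varepsilon_i \} \) with \( u(\varepsilon) = \alpha \) and \( u(\varepsilon') = 0 \). As the rank of \( \Phi \) is at least \( 2 \), there is \( \varepsilon'' \in \{ \pm \varepsilon_i \} \) such that \( u(\varepsilon'') \) is a root orthogonal to \( \alpha \). For \( c' = \varepsilon'' - \varepsilon' \) the root \( u(c') \) is good and \( N_{c, c'} = \pm 1 \), so again \( r = 0 \).
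\end{proof}

Applying lemma \ref{nondeg}(1) to \( -\theta \) we see that \( \ad \) is injective on \( F^1 \).

\begin{lemma}
	\label{scalars}
	Let \( \beta \in \Phi \) have degree \( -1 \), let \( X_\theta = \{ x_1, \ldots, x_m \} \) and \( X_\beta = \{ y_1, \ldots, y_n \} \). Suppose that \( f \in \End_K(\g_{\theta + \beta}) \) satisfies
	\[
		f [x_i, y_j] = [v_i, y_j] = [x_i, w_j]
	\]
	for some \( v_i \in \g_\theta \), \( w_j \in \g_\beta \) and all \( i, j \). Then \( f \) is the multiplication by a unique element of \( K \).
\end{lemma}
\begin{proof}
	Uniqueness holds because \( \g_{\theta + \beta} \) is faithful. The vanishing of the class of \( f \) in \( \End_K(\g_{\theta + \beta}) / K \) can be checked after a faithfully flat extension, so assume that \( G \) splits. In this proof the letters \( a \), \( b \), \( c \), with or without primes, denote absolute roots with the images \( \theta \), \( \beta \), \( \theta + \beta \) respectively. Expressing root vectors through the generators, we find \( v_a \in \g_\theta \) and \( w_b \in \g_\beta \) such that
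	\begin{equation}
		\label{balanced}
		f [e_a, e_b] = [v_a, e_b] = [e_a, w_b]
		\quad
		\text{for all } a, b.
	\end{equation}

	We first show that \( f \) is diagonal. Given \( c \), write \( c = a + b \) with long \( a \). By lemma \ref{roots}(3) we have \( f e_c = \pm [v_a, e_b] = \pm [e_a, w_b] \). So if \( e_{c'} \) occurs in \( f e_c \), then \( c' = a' + b = a + b' \) for some \( a' \) and \( b' \). By the same lemma
	\[
		\langle a', a^\vee \rangle
		=
		2 + \langle b', a^\vee \rangle - \langle b, a^\vee \rangle
		=
		2.
	\]
	Since \( a' \) is not longer than \( a \), this forces \( a' = a \) and \( c' = c \). Thus \( f e_c = k_c e_c \) for some \( k_c \in K \).

	Let \( k_a \) be the coefficient of \( e_a \) in \( v_a \) and \( k_b \) be the coefficient of \( e_b \) in \( w_b \). Comparing the coefficients of \( e_{a + b} \) in \eqref{balanced}, we get
	\[
		k_a = k_b = k_{a + b}
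		\quad
		\text{whenever } a + b \text{ is a root}.
	\]
	Now suppose that \( a \cdot a' > 0 \), and choose \( b \) such that \( c = a + b \) is a root. Since \( a' \cdot c - a' \cdot b > 0 \), we have \( a' \cdot b < 0 \) or \( a' \cdot c > 0 \). In the first case \( a' + b \) is a root and \( k_{a'} = k_b = k_a \). In the second case \( c - a' \) is a root and \( k_{a'} = k_c = k_a \). By lemma \ref{roots}(1) all \( k_a \) coincide, and hence so do all \( k_c \).
\end{proof}

\section{Centralizers}

For a long root \( \theta \) consider the finite set
\[
	Z_\theta
	=
	\bigcup_{\gamma \in \Phi,\ \gamma \cdot \theta \geq 0}
		t_\gamma(X_\gamma)
	\subseteq
	\mathrm E_G(K).
\]

\begin{theorem}
	\label{centralizer}
	Let \( G \) be an adjoint isotropic reductive group scheme over \( K \) with \( \Phi \) of rank at least \( 2 \), and let \( \theta \in \Phi \) be long. Then \( \Cent_{G(K)}(Z_\theta) = U_\theta(K) \).
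\end{theorem}
\begin{proof}
	If \( \gamma \cdot \theta \geq 0 \), then all \( i \theta + j \gamma \) with \( i, j \geq 1 \) are longer than \( \theta \). So by (G1) and (G2) the set \( Z_\theta \) fixes \( \g^2 \) and centralizes \( U_\theta(K) \).

	Conversely, let \( g \in G(K) \) centralize \( Z_\theta \). We say that \( t = t_\gamma(x) \in Z_\theta \) has degree \( \deg \gamma \). By (G1), such \( t \) of degree \( 0 \) preserves the grading of \( \g \), and for \( t \) of degree \( d > 0 \)
	\begin{equation}
		\label{leading}
		t - 1 = \ad x + (\text{operators of degrees} > d).
	\end{equation}

	\textit{Step 1: \( g \) preserves the filtration.} Let \( v \neq 0 \) be fixed by \( Z_\theta \), and let \( v^i \in \g^i \) be its non-zero component of the lowest degree. Then \( v^i \) is fixed by the elements of degree \( 0 \), and \( [F^1, v^i] = 0 \) by \eqref{leading}. Lemma \ref{nondeg} gives \( i = 2 \). This proves the first of the equalities
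	\begin{align*}
		F^2 &= \{ v \in \g \mid t v = v \text{ for all } t \in Z_\theta \},
		\\
		F^0 &= \{ v \in \g \mid [F^2, v] \subseteq F^2 \},
		\\
		F^{-1} &= F^0 + \sum\nolimits_{t \in Z_\theta \text{ of degree } 1} (t - 1) \g,
		\\
		F^1 &= F^2 + [F^2, F^{-1}].
	\end{align*}
	The second one is lemma \ref{nondeg}(1). The third one follows from \eqref{leading} and \( [\g^{-2}, \g^1] = \g^{-1} \), and the fourth one from \( [\g^2, \g^{-1}] = \g^1 \), see lemma \ref{roots}(4). Since \( g \) is a Lie algebra automorphism commuting with \( Z_\theta \), it maps each of these four modules onto itself.

	\textit{Step 2: \( g \) acts trivially on the factors of the filtration.} By step 1 the degree \( 0 \) component \( \bar g \) of the operator \( g \) is an automorphism of the graded Lie algebra \( \g \). Comparing the lowest terms in \( g (t - 1) = (t - 1) g \), we see that \( \bar g \) commutes with \( \ad x \) for all \( x \in F^1 \). So \( \ad(\bar g x) = \ad x \), and \( \bar g \) is the identity on \( F^1 \). Now let \( i \leq 0 \) and suppose that \( \bar g \) is the identity on \( F^{i + 1} \). For \( v \in \g^i \) and \( x \in F^1 \) we have
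	\[
		[x, \bar g v - v] = \bar g [x, v] - [x, v] = 0,
	\]
	so \( \bar g v = v \) by lemma \ref{nondeg}. By descending induction \( \bar g = 1 \).

	\textit{Step 3: \( g \in U_\theta(K) \).} By step 2 and (G3) we can write
	\[
		g = t_\theta(z) \prod_{\deg \alpha = 1} t_\alpha(v_\alpha).
	\]
	The degree \( 1 \) component of \( g - 1 \) is \( \ad v \), where \( v = \sum_\alpha v_\alpha \in \g^1 \). Compare the lowest terms in \( (g - 1)(t - 1) = (t - 1)(g - 1) \). If \( t \in Z_\theta \) has degree \( 0 \), then we get that \( t \) commutes with \( \ad v \), so \( t v = v \). If \( t = t_\gamma(x) \) has degree \( 1 \), then we get that \( \ad x \) commutes with \( \ad v \), so \( [x, v] = 0 \). In both cases we used that \( \ad \) is injective on \( F^1 \). By lemma \ref{nondeg}(3) we have \( v = 0 \), i.e.\ \( g = t_\theta(z) \).
\end{proof}

\section{Main results}
\label{main}

From now on \( G \) is not assumed to be adjoint. The elements \( t_\alpha(x) \) and the sets \( Z_\theta \) are lifted from the adjoint quotient to the root subgroups of \( G \).

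\begin{theorem}
	\label{e-interpret}
	Suppose that \( G \) is an isotropic reductive group scheme over \( K \), the rank of \( \Phi \) is at least \( 2 \), and \( \mathrm E_G(K) \leq H \leq G(K) \). Then \( K \) is e-interpretable in \( H \).
\end{theorem}
\begin{proof}
	Let \( \pi \) be the map from \( G \) to its adjoint quotient and \( \theta \) be a long root. If \( h \in H \) centralizes \( Z_\theta \cup Z_{-\theta} \), then \( \pi(h) \in U_\theta(K) \cap U_{-\theta}(K) = 1 \) by theorem \ref{centralizer}. Conversely, the kernel of \( \pi \) is central. So the kernel of \( H \to \pi(H) \) is Diophantine, and this map is an e-interpretation of \( \pi(H) \) in \( H \). Hence we may assume that \( G \) is adjoint. Now all long root subgroups are Diophantine in \( H \) by theorem \ref{centralizer}.

	\textit{A Diophantine bracket.} If \( \Phi \) is of type \( \mathsf C_\ell \) or \( \mathsf{BC}_\ell \) (including \( \mathsf B_2 = \mathsf C_2 \)), let \( \theta = 2 \mathrm e_1 \), \( \beta = \mathrm e_2 - \mathrm e_1 \), and \( N = U_{2 \mathrm e_2}(K) \). Otherwise let \( \theta \) and \( \beta \) be long roots at the angle \( 2 \pi / 3 \), and let \( N = 1 \). In both cases \( \deg \beta = -1 \) and \( N \) is Diophantine. The subgroup \( N \) centralizes \( U_{\pm \theta}(K) \), \( U_\beta(K) \), \( U_{\theta + \beta}(K) \) and meets each of them trivially. By (G2)
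	\[
		[t_\theta(x), t_\beta(y)] \in t_{\theta + \beta}([x, y])\, N,
		\qquad
		[t_{-\theta}(x'), t_{\theta + \beta}(z)] \in t_\beta([x', z])\, N.
	\]
	Since \( [\g_{-\theta}, \g_{\theta + \beta}] = \g_\beta \) by lemma \ref{roots}(4), the second formula shows that
	\[
		U_\beta(K)\, N
		=
		N \prod_{z \in X_{\theta + \beta}}
			\bigl\{ [h, t_{\theta + \beta}(z)] \mid h \in U_{-\theta}(K) \bigr\}
	\]
	is Diophantine.

	Encode \( x \in \g_\theta \) by \( t_\theta(x) \) and \( y \in \g_\beta \) by any element of \( t_\beta(y)\, N \). Both sets of codes are Diophantine. By the first formula, a signed sum of brackets \( [x, y] \) vanishes if and only if the corresponding product of commutators of codes and their inverses lies in \( N \). So any finite system of such \textit{bracket equations}, in unknowns and constants from \( \g_\theta \) and \( \g_\beta \), is a Diophantine condition on the codes.

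	\textit{The ring.} Let \( X_\theta = \{ x_1, \ldots, x_m \} \) and \( X_\beta = \{ y_1, \ldots, y_n \} \). The map
	\[
		K^{m n} \to \g_{\theta + \beta},
		\quad
		(r_{i j}) \mapsto \sum\nolimits_{i, j} r_{i j} [x_i, y_j]
	\]
	is a surjection onto a projective module, so its kernel has a finite generating set \( R \). Let \( D \subseteq \g_\theta^m \times \g_\beta^n \) be the set of solutions \( (v, w) \) of the bracket equations
	\[
		[v_i, y_j] = [x_i, w_j]
		\text{ for all } i, j,
		\qquad
		\sum\nolimits_{i, j} [v_i, r_{i j} y_j] = 0
		\text{ for all } (r_{i j}) \in R.
	\]
	The second group of equations says that \( [x_i, y_j] \mapsto [v_i, y_j] \) extends to an endomorphism of \( \g_{\theta + \beta} \). By the first group and lemma \ref{scalars}, this endomorphism is the multiplication by a unique \( k \in K \). We obtain a map \( D \to K \). It is surjective, because \( \bigl( (k x_i)_i, (k y_j)_j \bigr) \) lies in \( D \) and maps to \( k \).

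	Let \( (v, w), (v', w'), (v'', w'') \in D \) map to \( k, k', k'' \). By linearity \( [v_i, y] = k [x_i, y] \) for all \( y \in \g_\beta \), in particular \( [v_i, w'_j] = k [x_i, w'_j] = k k' [x_i, y_j] \). The elements \( [x_i, y_j] \) generate a faithful module, so
	\begin{align*}
		k = k'
		&\iff
		[v_i, y_j] = [v'_i, y_j]
		&&\text{for all } i, j,
		\\
		k + k' = k''
		&\iff
		[v_i, y_j] + [v'_i, y_j] = [v''_i, y_j]
		&&\text{for all } i, j,
		\\
		k k' = k''
		&\iff
		[v_i, w'_j] = [v''_i, y_j]
		&&\text{for all } i, j.
	\end{align*}
	All these are bracket equations. The constants \( 0 \), \( 1 \) and the negation are defined from them using parameters. Thus the map from the set of codes of elements of \( D \) to \( K \) is an e-interpretation.
\end{proof}

\begin{theorem}
	\label{dioph-prbl}
	Let \( G \) be as in theorem \ref{e-interpret}. Suppose that \( K \) is enumerated so that its operations are computable, and enumerate \( G(K) \) by means of a closed embedding of \( G \) into an affine space over \( K \). Then the Diophantine problems in \( K \) and \( G(K) \) are algorithmically reducible to each other.
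\end{theorem}
\begin{proof}
	The scheme \( G \) is finitely presented and its operations are polynomial. So writing a system of equations over \( G(K) \) in coordinates gives an equivalent finite system over \( K \).

	Conversely, take a system over \( K \). Introduce new variables so that each equation contains at most one operation. Then replace variables by tuples and equations by the fixed Diophantine formulae from theorem \ref{e-interpret} for \( H = G(K) \). A parameter \( k \in K \) is replaced by the tuple \( \bigl( (t_\theta(k x_i))_i, (t_\beta(k y_j))_j \bigr) \). Its coordinates are fixed polynomials in \( k \), so it is computable from \( k \). The resulting system over \( G(K) \) is solvable if and only if the original one is.
\end{proof}

\end{document}
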